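\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Traffic Follows Traffic:\\ an Analysis of Preferential Attachment with Reinforced Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In transport and communication networks every link carries traffic, and each new connection changes the traffic on the old ones. The standard growth model with this feedback is due to Barrat, Barth\'elemy and Vespignani (2004). A new vertex attaches to $m$ old vertices with probability proportional to their total edge weight, and each chosen vertex spreads an additional weight $\delta$ over its edges. The power laws attributed to this model rest on a mean-field calculation and on simulations.

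We give a rigorous analysis. For every $m$ and $\delta$ we prove the predicted exponents: $(4\delta+3)/(2\delta+1)$ for degrees and strengths, and $2+1/\delta$ for edge weights. For $m=1$ we prove that the empirical distributions converge almost surely to deterministic laws with exact power-law tails. The obstacle is that every vertex is driven by all of its neighbors, so that the usual recursions do not close and there is no branching property. We overcome it by truncating the influence of old vertices and bounding the error in relative entropy. Finally, when $\delta$ varies from vertex to vertex, we find the limiting allocation of weight explicitly and locate a condensation transition.
\end{abstract}

\noindent\textbf{Keywords:} weighted networks, preferential attachment, P\'olya urns, relative entropy, condensation

\section{Introduction}

Most of the mathematical theory of large networks concerns which vertices are linked. In applications it often matters just as much what the links carry: passengers between airports, packets between routers, joint papers between scientists. These loads are very unequal, and they are not fixed when a link is created. A new flight into an airport brings passengers who go on to use its other routes.

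\paragraph{Weighted Network Models.}
The preferential attachment model of Barab\'asi and Albert~\cite{BA} has no edge weights, and its first weighted version~\cite{YJBT} assigns them once and for all. Barrat, Barth\'elemy and Vespignani~\cite{BBV1,BBV2} proposed to let weights and topology drive each other. Newcomers prefer vertices of large \emph{strength}, that is, of large total edge weight, and each new link adds traffic to the existing links of its endpoint. Their model has become the reference model for evolving weighted networks.

Replacing all random quantities by their means, they predicted power laws for degrees, strengths and weights, and they checked these predictions by simulation. In~\cite[Section V]{BBV2} they also studied a version in which each vertex has its own reinforcement parameter. To our knowledge, none of these predictions has been proved, and it was not known whether the model has a limiting degree distribution at all.

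\paragraph{Related Models.}
For ordinary preferential attachment, the degree distribution can be found from a recursion~\cite{BRST} or from a branching process~\cite{RTV}. Weighted variants with simpler update rules have also been solved; see Dorogovtsev and Mendes~\cite{DM}, who reinforce one edge at a time, and Tan and Lei~\cite{TL}, who attach the newcomer to selected pairs of vertices.

Condensation in growing networks was predicted by Bianconi and Barab\'asi~\cite{BB} for vertices with fitnesses. It was proved by Borgs, Chayes, Daskalakis and Roch~\cite{BCDR}, and in greater generality by Dereich and Ortgiese~\cite{DO}. Bianconi~\cite{Bi} predicted a condensation of weights in a related model. Fountoulakis and Iyer~\cite{FI} proved condensation for trees in which a vertex is affected by the fixed types of its neighbors. In the model studied here, a vertex is affected by its neighbors' entire later growth.

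\paragraph{Our Results.}
We obtain three results.
\begin{itemize}
\item \emph{Power laws.} For any number $m$ of edges per vertex, the predicted growth rates and tail exponents hold almost surely.
\item \emph{Limit distributions.} For $m=1$, the empirical distributions of degrees, strengths and weights converge almost surely to deterministic laws, whose tails are asymptotic to exact powers.
\item \emph{Condensation.} With vertex-dependent reinforcement and any $m$, the allocation of weight has an explicit product limit. An integral criterion decides whether a positive fraction of the weight escapes to the most strongly reinforcing vertices.
\end{itemize}
For $m\ge2$ we determine the tails up to constant factors, but we do not prove that the empirical distributions converge.

\paragraph{Proof Techniques.}
When a neighbor $u$ of $v$ is chosen, the strength of $v$ jumps by an amount inversely proportional to the strength of $u$. That strength depends in turn on the neighbors of $u$, and so on. The denominators cancel in conditional means, and this lets us treat the first and third results by urn arguments. They do not cancel in the law of the degree. Moreover, the weights keep an exact record of the past, so two copies of the process cannot in general be coupled to agree.

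For the second result we therefore compare the network with a truncated one, in which every old vertex acts on its neighbors only through its mean effect. The main observation is that, if two systems of weights are driven by the same choices, the relative entropy between them grows more slowly than the network does. Along the ancestral line of a typical vertex, this makes the total entropy cost of the truncation finite and small. Changing the measure, instead of coupling exactly, is a known route to ergodic theorems for processes with infinite memory~\cite{JO,HMS}. The ancestral line is described by a spine construction in the style of~\cite{LPP}.

\subsection{Definitions and Main Results}

\paragraph{The Model.}
The \emph{strength} $s_v$ of a vertex is the sum of the weights $w_e$ of its edges, and $k_v$ is its degree.

\begin{definition}[Weighted Attachment Scheme]
Let $m\ge1$, and let $\mu$ be a probability measure on $[0,h]$ whose support has maximum $h>0$. Start from a finite loopless multigraph $G_0$ without isolated vertices, with unit weights and with a \emph{coupling} $\delta_v\in[0,h]$ at each vertex. Given $G_n$, with total strength $S_n=\sum_v s_v(n)$, form $G_{n+1}$ as follows.
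\begin{enumerate}
\item Choose vertices $u_1,\dots,u_m$ independently, each equal to $u$ with probability $s_u(n)/S_n$.
\item For each $j$, add $\delta_{u_j}w_e(n)/s_{u_j}(n)$ to the weight of every edge $e$ at $u_j$.
\item Add a new vertex, with an independent coupling of law $\mu$, and join it to $u_1,\dots,u_m$ by edges of weight $1$.
\end{enumerate}
The scheme is \emph{homogeneous} if all couplings equal a constant $\delta>0$.
\end{definition}

For $m\ge2$, the independence of the choices, which allows parallel edges, is our convention. In the homogeneous case we put
\[
\rho=1+2\delta,\qquad \lambda=2+2\delta,\qquad \beta=\rho/\lambda,\qquad \alpha=2\delta/\lambda .
\]
The density exponents predicted in~\cite{BBV1} are $1+1/\beta=(4\delta+3)/(2\delta+1)$ for degrees and strengths, and $1+1/\alpha=2+1/\delta$ for weights.

\paragraph{Main Results.}

\begin{theorem}[Power Laws]\label{thm:power}
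In the homogeneous scheme with any $m\ge1$, there are constants $0<c<C<\infty$ such that the following hold almost surely.
\begin{enumerate}
\item For every vertex $v$ and edge $e$, the sequences $n^{-\beta}s_v(n)$ and $n^{-\alpha}w_e(n)$ have finite positive limits, and $s_v(n)/k_v(n)\to\rho$.
\item For every $x\ge1$, all limit points of $n^{-1}\#\{v:k_v(n)\ge x\}$ and of $n^{-1}\#\{v:s_v(n)\ge x\}$ lie in $[cx^{-1/\beta},Cx^{-1/\beta}]$. All limit points of $n^{-1}\#\{e:w_e(n)\ge x\}$ lie in $[cx^{-1/\alpha},Cx^{-1/\alpha}]$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Limit Distributions]\label{thm:limit}
In the homogeneous scheme with $m=1$, the empirical laws of the pairs $(k_v(n),s_v(n))$ and of the weights $w_e(n)$ converge weakly, almost surely, to deterministic probability laws $\Pi$ and $\Pi'$ that depend only on $\delta$. There are $c_1,c_2\in(0,\infty)$ such that, as $x\to\infty$,
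\[
\Pi(s\ge x)\sim c_1x^{-1/\beta},\qquad \Pi(k\ge x)\sim c_1(\rho x)^{-1/\beta},\qquad \Pi'(w\ge x)\sim c_2x^{-1/\alpha}.
\]
\end{theorem}

For general $\mu$, let
\[
H(y)=\int\frac{\mu(da)}{y-a}\qquad(y\ge h).
\]
If $H(h)\ge1$, let $z\ge h$ be the solution of $H(z)=1$. Otherwise let $z=h$. Writing $\epsilon_x$ for the unit mass at $x$, define the probability measure
\[
\nu(da)=\frac{\mu(da)}{z-a}+\bigl(1-H(z)\bigr)\epsilon_h(da).
\]

\begin{theorem}[Heterogeneous Couplings]\label{thm:het}
For any $m$ and $\mu$, the following hold almost surely.
\begin{enumerate}
\item We have $S_n/n\to2mz$. Summing over both orientations $(u,v)$ of each edge $e$,
\[
\frac1{S_n}\sum w_e(n)\,\epsilon_{(\delta_u,\delta_v)}\to\nu\otimes\nu\qquad\text{weakly}.
\]
\item For every vertex $v$, $s_v(n)=n^{(z+\delta_v)/(2z)+o(1)}$ and $s_v(n)/k_v(n)\to z+\delta_v$. For every edge $e$ with endpoints $u,v$, $w_e(n)=n^{(\delta_u+\delta_v)/(2z)+o(1)}$.
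\end{enumerate}
\end{theorem}

\paragraph{The Condensation Phase.}
If $H(h)<1$, then $\nu$ has an atom at $h$ although $\mu$ has none. A fraction $1-H(h)$ of the strength moves to vertices whose couplings are ever closer to $h$, and a fraction $(1-H(h))^2$ of the weight lies on edges joining two such vertices. In the fitness model, multiplying all fitnesses by a constant changes nothing. Here the scale matters: whenever $H(h)<\infty$, multiplying the couplings by a large constant produces condensation. For example, if the density of $\mu$ is proportional to $(h-a)^{q-1}$ with $q>1$, then condensation occurs exactly when $h>q/(q-1)$.

\paragraph{Proof Sketch.}
The strength of one vertex and the weight of one edge are urns with one color. Together with a concentration inequality, this gives Theorem~\ref{thm:power}. For Theorem~\ref{thm:limit} we follow a typical unit of strength down the generations. From time to time it passes to a newborn child of a very heavy parent. We show that from then on, uniformly in time, it is almost unaffected by the rest of the network. For Theorem~\ref{thm:het} we color each edge by the couplings of its endpoints. The mean operator of the resulting urn is a sum of two commuting one-dimensional operators, which explains the product form.

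\paragraph{Organization of the Paper.}
Section~\ref{sec:urns} collects the tools. Sections~\ref{sec:power}, \ref{sec:limit} and~\ref{sec:het} prove the three theorems. The longer proofs of lemmas are in the appendices. The central one, on the truncation, is Appendix~\ref{app:heavy}.

\paragraph{Notation.}
We write $\F_n$ for the history up to step $n$ and $\Delta X_n=X_{n+1}-X_n$. For a measure $Y$ we write $Y(f)=\int f\,dY$ and $|Y|=Y(1)$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Urns with Adapted Replacements}\label{sec:urns}

Unlike the classical generalized P\'olya urns~\cite{Ja}, our urns are not Markov chains. Only the conditional mean of the replacement is determined by the content of the urn. The next two lemmas, proved in Appendix~\ref{app:urns}, need no more than this. Their proofs use standard martingale and stochastic approximation arguments; compare~\cite{Mo,DO}.

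\begin{lemma}[One Color]\label{lem:one}
Let $a\in(0,1)$, $b\ge1$, $n_0>0$ and $t_n=n+n_0$. Let $(X_n)_{n\ge i}$ be adapted, with $1\le X_i\le b$, $0\le\Delta X_n\le b$ and $\E[\Delta X_n\mid\F_n]=aX_n/t_n$. Then $n^{-a}X_n$ has a finite positive limit almost surely. For each integer $p\ge1$,
\[
\E[X_n\mid\F_i]\ge c\,(t_n/t_i)^a,\qquad \E[X_n^p\mid\F_i]\le C_p\,(t_n/t_i)^{ap},
\]
with constants depending only on $a,b,n_0,p$.
\end{lemma}

\begin{lemma}[Many Colors]\label{lem:many}
Let $E$ be a compact metric space, and let $A$ be a bounded positive operator on $C(E)$ with $\inf A1>0$. Suppose that, for some probability measure $\pi$ and every $f\in C(E)$,
\begin{equation}\label{eq:ratio}
e^{tA}f(x)\big/e^{tA}1(x)\to\pi(f)\quad\text{as }t\to\infty,\text{ uniformly in }x.
\end{equation}
Let $(Y_n)$ be adapted nonzero finite measures on $E$ whose increments are nonnegative measures of mass at most $b$. Suppose that $\E[\Delta Y_n(f)\mid\F_n]=\gamma_nY_n(Af)$, where $\gamma_n>0$ is adapted, $\gamma_n\to0$ and $\sum\gamma_n=\infty$. Then, almost surely,
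\[
\frac{Y_n}{|Y_n|}\to\pi,\qquad |Y_n|\sim\pi(A1)\sum_{j<n}\gamma_j|Y_j|,\qquad \log|Y_n|\sim\pi(A1)\sum_{j<n}\gamma_j .
\]
\end{lemma}

\paragraph{Relative Entropy.}
Let $\varphi(x,y)=x\log(x/y)-x+y$ for $x,y>0$. This function is convex and homogeneous of degree one, hence subadditive, and $\varphi(x,y)\ge(\sqrt x-\sqrt y)^2$.

Consider two non-explosive jump processes with the same initial state and the same possible jumps, with positive predictable rates $q_i(t)$ and $q_i'(t)$. By the likelihood formula for point processes~\cite{Jac}, the relative entropy of the first law with respect to the second, up to a bounded stopping time $\sigma$, is
\begin{equation}\label{eq:entropy}
\E\int_0^\sigma\sum_i\varphi\bigl(q_i(t),q_i'(t)\bigr)\,dt,
\end{equation}
where the expectation is under the first law.

\section{Weighted Attachment: Power Laws}\label{sec:power}

In this section the scheme is homogeneous. Thus $S_n=m\lambda t_n$, where $t_n=n+n_0$ and $n_0=S_0/(m\lambda)$.

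\subsection{Single Vertices and Edges}

Each endpoint $u$ of an edge $e$ is chosen $ms_u/S_n$ times on average, and each choice adds $\delta w_e/s_u$ to $w_e$. Summing over the edges at a vertex and including its new edges, we get
\begin{equation}\label{eq:drift}
\E[\Delta w_e\mid\F_n]=\frac{\alpha w_e}{t_n},\qquad
\E[\Delta s_v\mid\F_n]=\frac{\beta s_v}{t_n},\qquad
\E[\Delta k_v\mid\F_n]=\frac{\beta s_v}{\rho\,t_n}.
\end{equation}
All three increments are at most $m(1+\delta)$. So Lemma~\ref{lem:one} applies to $w_e$ with $a=\alpha$ and to $s_v$ with $a=\beta$.

By~\eqref{eq:drift}, $R_v=\rho k_v-s_v$ is a martingale, and it is nonnegative at the birth of $v$. Since $0\le\Delta k_v\le\Delta s_v$, we have $\E[(\Delta R_v)^2\mid\F_n]\le C\,\E[\Delta s_v\mid\F_n]$. Hence
\begin{equation}\label{eq:R}
\E R_v(n)^2\le C\,\E s_v(n).
\end{equation}
The predictable variation of $R_v$ is almost surely $O(n^\beta)$, so $R_v(n)=o(n^\beta)$ by the strong law for martingales. This proves part 1 of Theorem~\ref{thm:power}.

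\subsection{Tails}

For bounded Lipschitz functions $f$ and $g$, let
\begin{equation}\label{eq:Z}
Z_n=\sum_v f(k_v(n),s_v(n))+\sum_e g(w_e(n)).
\end{equation}

\begin{lemma}[Concentration]\label{lem:conc}
For fixed $L>1$, almost surely $Z_n-\E[Z_n\mid\F_{\lfloor n/L\rfloor}]=o(n)$.
\end{lemma}

The proof is in Appendix~\ref{app:conc}.

\begin{proof}[Proof of Theorem~\ref{thm:power}, part 2]
Call a vertex or an edge an \emph{item}. Let $X$ denote degree or strength, with $a=\beta$, or weight, with $a=\alpha$. An item born at step $i$ satisfies both moment bounds of Lemma~\ref{lem:one}. For degrees this follows from $k_v\le s_v$ and $\E[R_v(n)\mid\F_i]\ge0$.

Fix an integer $p>1/a$. Markov's inequality and the Paley--Zygmund inequality give
\[
\P(X_n\ge x\mid\F_i)\le C(t_n/t_i)^{ap}x^{-p},
\qquad
\P(X_n\ge x\mid\F_i)\ge c\ \text{ if }\ t_i\le c\,t_nx^{-1/a}.
\]
Let $L\ge C_0x^{1/a}$ with $C_0$ a large constant, and let $j=\lfloor n/L\rfloor$. There are at most $Cn/L$ items born by step $j$. Summing the two bounds over $j<i\le n$, we obtain for all large $n$
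\[
c\,nx^{-1/a}\le\E\bigl[\#\{\text{items with }X_n\ge x\}\mid\F_j\bigr]\le Cnx^{-1/a}.
\]
For each integer $x$, apply Lemma~\ref{lem:conc} to a Lipschitz function lying between $\ind\{X\ge2x\}$ and $\ind\{X\ge x\}$. The claim follows for all $x\ge1$ by monotonicity, after changing the constants.
\end{proof}

\section{Weighted Attachment: Limit Distributions}\label{sec:limit}

In this section the scheme is homogeneous and $m=1$. We pass to continuous time, starting from any finite network $\omega$ with weights at least $1$ and no isolated vertices. Each vertex $u$ \emph{rings} at rate $s_u$. A ring multiplies the weights at $u$ by $1+\delta/s_u$, and then gives $u$ a new child, joined to it by an edge of weight $1$. The jump chain is the scheme of Definition~1.

Each ring adds $\lambda$ to the total strength $S(t)$, and rings occur at total rate $S(t)$. Therefore
\begin{equation}\label{eq:yule}
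\E S(t)=e^{\lambda t}S(0),\qquad \operatorname{Var}S(t)=\lambda e^{\lambda t}(e^{\lambda t}-1)S(0).
\end{equation}

\subsection{The Marked Process}

A \emph{mark} is a pair $(v,e)$, where $e$ is an edge at $v$. We call $v$ the \emph{carrier}. The marked process, with law $\hP$, has two kinds of rings, which act on the network in the same way.
\begin{itemize}
\item Each vertex $u$ has \emph{ordinary} rings at rate $s_u+\delta\ind\{u\in e\}$. These leave the mark unchanged.
\item The carrier has \emph{special} rings at rate $2$. The marked edge then becomes the new edge. A fair coin decides whether the carrier is unchanged (a \emph{stay}) or becomes the new child (a \emph{descent}).
\end{itemize}
Write $(v_t,e_t)$ for the mark at time $t$.

\begin{lemma}[Many-to-One]\label{lem:mto}
Let $V_0$ be a nonempty set of initial vertices, of total strength $S^0$. Let $V_t$ consist of $V_0$ and its descendants born in $(0,t]$. Choose the initial mark $(v,e)$, with $v\in V_0$, with probability $w_e/S^0$. Then, for every nonnegative or bounded function $G$ of the unmarked history up to time $t$ and of a mark,
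\[
\hE\,G(v_t,e_t)=\frac{e^{-\lambda t}}{S^0}\,\E\sum_{v\in V_t}\sum_{e\ni v}w_e(t)\,G(v,e).
\]
\end{lemma}

\begin{proof}
Let $p_t(v,e)$ be the $\hP$-density of a given history with current mark $(v,e)$, divided by the $\P$-density of that history. We claim that $p_t(v,e)=e^{-\lambda t}w_e(t)\ind\{v\in V_t\}/S^0$. This is true at time $0$.

The total jump rate under $\hP$ exceeds that under $\P$ by $2\delta+2=\lambda$, so the claim persists between rings. At a ring of $u$, the value at an old mark $(v,e)$ is multiplied by $(s_u+\delta\ind\{u\in e\})/s_u$, and so is $w_e$. Each of the two new marks receives the value $\sum_{e\ni u}p_{t-}(u,e)/s_u=e^{-\lambda t}\ind\{u\in V_t\}/S^0$, and the new edge has weight $1$.
\end{proof}

\subsection{Forgetting the Initial Network}

Let $\psi(k,s,w)$ be bounded, and Lipschitz as a function of $(\sqrt s,\sqrt w)$ uniformly in $k$. For a marked network $\xi$, put
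\[
\Phi_t(\xi)=\hE_\xi\,\psi\bigl(k_{v_t}(t),s_{v_t}(t),w_{e_t}(t)\bigr).
\]
Call $\xi$ \emph{$K$-planted} if its carrier is a leaf, the edge of this leaf has weight $1$, and its neighbor has strength at least $K$.

\begin{lemma}[Heavy Parent]\label{lem:heavy}
For every $\eps>0$ there are an integer $K$ and a function $\Theta$ with $|\Theta|\le\|\psi\|_\infty$ such that $|\Phi_t(\xi)-\Theta(t)|\le\eps$ for all $K$-planted $\xi$ and all $t\ge0$.
\end{lemma}

The point is the uniformity in $t$. The proof is in Appendix~\ref{app:heavy}.

\begin{proposition}[Forgetting]\label{prop:forget}
There is a constant $\bar\psi$ such that $\sup_\xi|\Phi_t(\xi)-\bar\psi|\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Take $\eps$, $K$ and $\Theta$ as in Lemma~\ref{lem:heavy}. The special rings form a Poisson process with independent fair labels. Let $T$ be the time of the first descent for which the $K$ preceding special rings are all stays. Then $T$ is finite almost surely, its law does not depend on $\xi$, and the state at time $T$ is $K$-planted. By the strong Markov property,
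\[
\bigl|\Phi_t(\xi)-\hE[\Theta(t-T);\,T\le t]\bigr|\le\eps+\|\psi\|_\infty\,\hP(T>t).
\]
The expectation on the left does not depend on $\xi$. Since $\eps$ is arbitrary, $\sup_\xi\Phi_t-\inf_\xi\Phi_t\to0$. By the Markov property, the supremum is nonincreasing in $t$ and the infimum is nondecreasing. So they have a common limit.
\end{proof}

\subsection{Convergence and Exact Tails}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
\emph{Convergence.} Let $f$ and $g$ be Lipschitz with compact support, define $Z$ by~\eqref{eq:Z}, and take
\[
\psi(k,s,w)=f(k,s)/s+g(w)/(2w).
\]
The sum of $w_e\psi$ over all marks is $Z$. Lemma~\ref{lem:mto} and Proposition~\ref{prop:forget} therefore show that, in continuous time,
\begin{equation}\label{eq:mean}
\sup_\omega\Bigl|\frac{\E_\omega Z(t)}{e^{\lambda t}S(0)}-\bar\psi\Bigr|\to0\qquad(t\to\infty).
\end{equation}

Fix $L$ and let $j=\lfloor n/L\rfloor$. Run the continuous-time process from $G_j$ for the time $t$ defined by $e^{\lambda t}S_j=S_n$. Note that $t\to\lambda^{-1}\log L$ as $n\to\infty$. By~\eqref{eq:yule}, the number of rings has mean $n-j$ and variance $O_L(n)$. Each ring changes $Z$ by $O(1)$. Hence
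\[
\E[Z_n\mid\F_j]=\E_{G_j}Z(t)+O_L(\sqrt n),
\]
uniformly in $G_j$. Apply~\eqref{eq:mean} and Lemma~\ref{lem:conc}, and let $L\to\infty$. This gives $Z_n/n\to\lambda\bar\psi$ almost surely.

The empirical laws are tight, because $\sum_vk_v\le\sum_vs_v=2\sum_ew_e=O(n)$. Using a countable dense family of pairs $(f,g)$, we obtain almost sure weak convergence to laws $\Pi$ and $\Pi'$ that do not depend on $G_0$.

\emph{Strengths and weights.} Let $X$ denote strength, with $a=\beta$, or weight, with $a=\alpha$. Let $\P^*$ be its limit law. By Theorem~\ref{thm:power}, $\P^*(X\ge x)$ is of order $x^{-1/a}$.

Fix $\eps\in(0,1)$ and a smooth nondecreasing function $\chi$ that equals $0$ on $[0,1]$ and $1$ on $[1+\eps,\infty)$. For large $x$, put
\[
F(x)=\E^*\chi(X/x),\qquad U_n=\E\sum_{\text{items}}\chi(X_n/x).
\]
A newborn item contributes nothing to $U_n$. By~\eqref{eq:drift}, $\E[(\Delta X_n)^2\mid\F_n]\le CX_n/t_n$. So Taylor's formula gives
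\[
\Delta U_n=\frac a{t_n}\,\E\sum_{\text{items}}\frac{X_n}x\,\chi'\Bigl(\frac{X_n}x\Bigr)
+O_\eps\Bigl(\frac1{x\,t_n}\,\E\#\{\text{items with }X_n\ge x/2\}\Bigr).
\]
As $n\to\infty$, the first term tends to $-axF'(x)$, and the second is eventually $O_\eps(x^{-1-1/a})$. Since $U_n/n\to F(x)$, it follows that
\[
F(x)+axF'(x)=O_\eps(x^{-1-1/a}),\qquad\text{that is,}\qquad \bigl(x^{1/a}F(x)\bigr)'=O_\eps(x^{-2}).
\]
Thus $x^{1/a}F(x)$ converges. Now $\P^*(X\ge(1+\eps)x)\le F(x)\le\P^*(X\ge x)$, and $\eps$ is arbitrary. Hence $x^{1/a}\P^*(X\ge x)$ converges, necessarily to a finite positive limit.

\emph{Degrees.} Sum~\eqref{eq:R} over $v$ and use Fatou's lemma. This shows that $\rho k-s$ has a finite second moment under $\Pi$. Since $1/\beta<2$, we get $\Pi(|\rho k-s|>\eps x)=o(x^{-1/\beta})$ for each $\eps>0$. Therefore $\Pi(k\ge x)\sim\Pi(s\ge\rho x)$.
\end{proof}

\section{Weighted Attachment: Heterogeneous Couplings}\label{sec:het}

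On $C([0,h])$ define the operator
\[
Bf(a)=af(a)+\mu(f).
\]
It generates a continuous-time analogue of Kingman's model of selection and mutation~\cite{Ki}. We need its convergence in a form that is uniform in the starting point.

\begin{lemma}[One Endpoint]\label{lem:B}
The operator $B$ satisfies~\eqref{eq:ratio} with $\pi=\nu$, and $\nu(B1)=z$.
\end{lemma}

The proof is in Appendix~\ref{app:B}. As in~\cite{BCDR}, we bound the limit from below and let a conservation identity account for the remaining mass.

\begin{proof}[Proof of Theorem~\ref{thm:het}]
Put $\gamma_n=m/S_n$, which is of order $1/n$. Let $Y_n=\sum w_e(n)\epsilon_{(\delta_u,\delta_v)}$, summed over oriented edges. This is a symmetric measure of mass $S_n$.

In one step, an edge with endpoints $u,v$ gains $\gamma_n(\delta_u+\delta_v)w_e$ on average. The new edges contribute on average
\[
\gamma_n\sum_us_u\int\bigl[f(\delta_u,y)+f(y,\delta_u)\bigr]\mu(dy)
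\]
to $Y_{n+1}(f)$. Both marginals of $Y_n$ equal $\sum_us_u\epsilon_{\delta_u}$. Therefore
\[
\E[\Delta Y_n(f)\mid\F_n]=\gamma_nY_n(Af),\qquad A=B\otimes I+I\otimes B .
\]
Here $e^{tA}=e^{tB}\otimes e^{tB}$. By Lemma~\ref{lem:B}, condition~\eqref{eq:ratio} holds with $\pi=\nu\otimes\nu$ for product functions. By the Stone--Weierstrass theorem it holds for all continuous functions. Also $\pi(A1)=2z$. Lemma~\ref{lem:many} now gives part 1, and hence
\[
\sum_{j<n}\gamma_j\sim\frac{\log n}{2z}.
\]

Next fix a vertex $v$ and condition on the history up to its birth. Let $Y_n$ now be the sum of $w_e(n)\epsilon_{\delta_u}$ over the edges $e$ at $v$, where $u$ is the other endpoint of $e$. Then $|Y_n|=s_v(n)$. The same computation gives $A=\delta_vI+B$, so $\pi=\nu$ and $\pi(A1)=z+\delta_v$. By Lemma~\ref{lem:many},
\[
\log s_v(n)\sim\frac{z+\delta_v}{2z}\log n,\qquad s_v(n)\sim(z+\delta_v)\sum_{j<n}\gamma_js_v(j).
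\]
The last sum diverges and is the compensator of $k_v$, which has bounded increments. So it is asymptotic to $k_v(n)$.

Finally, for a single edge apply Lemma~\ref{lem:many} with a one-point space and $A=\delta_u+\delta_v$. If this number is zero, the weight is constant and there is nothing to prove.
\end{proof}

\section{Open Problems}

Do the empirical distributions converge when $m\ge2$? A vertex then has several parents, so its ancestry branches. One heavy parent no longer shields it from the past, and our argument does not apply. It would also be interesting to compute $c_1$ and $c_2$, to describe how the condensate is shared among vertices and edges, and to treat the nonlinear reinforcement rules of~\cite[Section VI]{BBV2}.

\appendix

\section{Analysis of the Urns}\label{app:urns}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Let $\pi_n=\prod_{l=i}^{n-1}(1+a/t_l)$. This is of order $(t_n/t_i)^a$, and $n^{-a}\pi_n$ has a finite positive limit. The sequence $M_n=X_n/\pi_n$ is a positive martingale. This gives the lower bound on the mean and the existence of a finite limit $M_\infty$.

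The polynomial $F(x)=x(x+b)\cdots(x+(p-1)b)$ is convex for $x\ge0$, and $F(x+b)=(1+pb/x)F(x)$. Hence
\[
F(X_{n+1})\le F(X_n)\bigl(1+p\,\Delta X_n/X_n\bigr),\qquad
\E[F(X_{n+1})\mid\F_n]\le F(X_n)\bigl(1+pa/t_n\bigr).
\]
Iterating gives the upper bounds.

It remains to show that $M_\infty>0$. The increments of $X$ are bounded and their conditional means have infinite sum, so $X_n\to\infty$ almost surely. Since $(\Delta X_n)^2\le b\,\Delta X_n$,
\[
\E[(M_\infty-M_j)^2\mid\F_j]\le bM_j\sum_{n\ge j}\frac{a}{t_n\pi_{n+1}}
=bM_j\sum_{n\ge j}\Bigl(\frac1{\pi_n}-\frac1{\pi_{n+1}}\Bigr)=\frac{bM_j}{\pi_j}.
\]
By Chebyshev's inequality, $\P(M_\infty=0\mid\F_j)\le b/X_j$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Index the sequence from $0$, and put
\[
\tau_n=\sum_{j<n}\gamma_j,\qquad \Lambda_n=\sum_{j<n}\gamma_jY_j(A1),\qquad
M_n(f)=Y_n(f)-Y_0(f)-\sum_{j<n}\gamma_jY_j(Af).
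\]
Then $\Lambda_n\to\infty$. For each $f$, $M_n(f)$ is a martingale with predictable variation at most $b\|f\|_\infty^2\Lambda_n$. So $M_n(f)=o(\Lambda_n)$ almost surely, and $f=1$ gives $|Y_n|\sim\Lambda_n$. The functional $M_n$ is linear, with norm at most $|Y_n|+\Lambda_n$, and $C(E)$ is separable. Hence, almost surely,
\begin{equation}\label{eq:unif}
M_n(f)=o(|Y_n|)\quad\text{uniformly on compact subsets of }C(E).
\end{equation}

Fix $f$ and $T$. For large $n$, let $j$ be the last index with $\tau_n-\tau_j\ge T$. Then $j\to\infty$ with $n$, and $\tau_n-\tau_j\le T+1$. Put $f_l=e^{(\tau_n-\tau_l)A}f$ for $j\le l\le n$. Since $f_l-f_{l+1}=\gamma_lAf_{l+1}+O(\gamma_l^2)$,
\[
Y_{l+1}(f_{l+1})-Y_l(f_l)=(M_{l+1}-M_l)(f_{l+1})+O(\gamma_l^2|Y_n|).
\]
Summation by parts gives
\[
Y_n(f)-Y_j(f_j)=M_n(f)-M_j(f_j)+\sum_{l=j}^{n-1}M_l(f_l-f_{l+1})+o(|Y_n|).
\]
Here $|M_l(f_l-f_{l+1})|\le\gamma_l\sup_{u\le T+1}|M_l(Ae^{uA}f)|$. By~\eqref{eq:unif}, the right side of the display is $o(|Y_n|)$. Applying this to $f$ and to $1$, we obtain
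\[
\frac{Y_n(f)}{|Y_n|}=\frac{Y_j(e^{uA}f)}{Y_j(e^{uA}1)}+o(1),\qquad u=\tau_n-\tau_j\ge T.
\]
The fraction on the right is a weighted average of the ratios in~\eqref{eq:ratio}. Letting $T\to\infty$ proves the first claim. The second follows from $|Y_n|\sim\Lambda_n$. For the third, note that
\[
\log\Lambda_{n+1}-\log\Lambda_n=\log\bigl(1+\gamma_nY_n(A1)/\Lambda_n\bigr)\sim\gamma_n\pi(A1).\qedhere
\]
\end{proof}

\section{Concentration}\label{app:conc}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
We use the bounded differences method, as in~\cite{BRST}. Consider two possible networks at the same step $l$. They have the same vertices and the same total strength $S_l$. Identify an edge by its step of birth, its index in $\{1,\dots,m\}$ and its older endpoint. Give weight $0$ to absent edges, and put
\[
d=\sum_e|w_e-w'_e|,\qquad d_u=\sum_{e\ni u}|w_e-w_e'|.
\]
Then $\sum_u|s_u-s_u'|\le\sum_ud_u=2d$. An edge present in only one network contributes at least $1$ to $d$. So the two values of $Z$ differ by at most $Cd$.

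Couple each of the $m$ choices of the next step maximally. A choice differs in the two networks with probability at most $d/S_l$, and it then adds at most $2(1+\delta)$ to $d$. It equals $u$ in both with probability $\min(s_u,s_u')/S_l$, and it then adds at most
\[
\delta\sum_{e\ni u}\Bigl|\frac{w_e}{s_u}-\frac{w'_e}{s_u'}\Bigr|\le\frac{2\delta\,d_u}{\max(s_u,s_u')}.
\]
Thus one step multiplies the expected distance by at most $1+m(2+6\delta)/S_l\le1+3/t_l$.

Two outcomes of a single step from the same network are at distance at most $2m(1+\delta)$. It follows that the martingale $\E[Z_n\mid\F_l]$, for $\lfloor n/L\rfloor\le l\le n$, has increments bounded by $CL^3$. Azuma's inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

\section{Analysis of a Heavy Parent}\label{app:heavy}

We prove Lemma~\ref{lem:heavy}. All constants in this appendix depend only on $\delta$ and $\psi$. Fix $\ell_0\ge1$ and set
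\[
\theta=\frac1{2\lambda},\qquad \ell(t)=\ell_0+\theta t,\qquad r(t)=t-\ell(t),\qquad K=\lceil e^{\lambda\ell_0}\rceil .
\]
We shall obtain the error bound $Ce^{-\ell_0/16}$. Start from a $K$-planted network. Let $o$ be its carrier, regarded as born at time $0$, and let $o^*$ be its neighbor, regarded as its parent. Let $\T$ consist of $o$ and its descendants.

\subsection{Truncation}

A vertex of $\T$ present at time $t$ is \emph{active} if it was born after time $r(t)$, and \emph{retired} otherwise. The vertex $o^*$ is always retired. Since $r$ is increasing, retirement is permanent. Children of active vertices are active.

A \emph{cluster} $\Gamma$ consists of an active vertex with a retired parent (its \emph{root}), all descendants of the root, and the edges joining these vertices to their parents. The edge from the root to its parent is the \emph{root edge}. Let $b(\Gamma)>r(t)$ be the birth time of the root, and let $S(\Gamma)$ be the total strength of the vertices of $\Gamma$. All edges at an active vertex lie in its cluster.

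Each edge of a cluster has a \emph{shadow weight} $w_e'$, equal to $1$ at birth. For active $u$ let $s_u'=\sum_{e\ni u}w_e'$. The shadow weights evolve as follows.
\begin{itemize}
\item When an active vertex $u$ rings, the shadow weights at $u$ are multiplied by $1+\delta/s_u'$.
\item Rings of retired vertices do not affect existing shadow weights. Instead, a root edge grows continuously according to $dw_e'/dt=\delta w_e'$.
\end{itemize}
The shadow weights are functions of the unmarked history. Put
\[
D(\Gamma)=\sum_{e\in\Gamma}\varphi(w_e,w_e'),\qquad \Psi_t=\sum_\Gamma e^{-b(\Gamma)}D(\Gamma).
\]

\subsection{Growth of the Error}

In this subsection we work under the unmarked law $\P$. Let $\eta(t)=e^{\rho r(t)-\ell(t)/4}$. Because $\rho+1/4\le\lambda$,
\begin{equation}\label{eq:eta}
\eta(0)\ge1/K,\qquad (\log\eta)'=\rho-\theta(\rho+\tfrac14)\ge2\delta+\tfrac12 .
\end{equation}

\begin{lemma}[Error of the Truncation]\label{lem:error}
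For all $t\ge0$, $\E\Psi_t\le C\eta(t)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the drift of $\Psi$.} Write $\varphi_e=\varphi(w_e,w_e')$. Let $u$ be active. Let $\kappa_u\ge0$ be the relative entropy of the probability vector $(w_e/s_u)_{e\ni u}$ with respect to $(w_e'/s_u')_{e\ni u}$. Then
\[
\sum_{e\ni u}\varphi_e=s_u\kappa_u+\varphi(s_u,s_u').
\]
A ring of $u$ leaves both probability vectors on the old edges unchanged, and the new edge has $\varphi_e=0$. So the sum becomes $(s_u+\delta)\kappa_u+\varphi(s_u+\delta,s_u'+\delta)$. By subadditivity it increases by at most $\delta\kappa_u$. As $u$ rings at rate $s_u$, it contributes at most $\delta\sum_{e\ni u}\varphi_e$ to the drift of $D(\Gamma)$.

Now let $e$ be a root edge with retired endpoint $u$. Write $w=w_e$, $w'=w_e'$, $s=s_u$ and $x=\delta/s$. The rings of $u$ and the continuous growth of $w'$ together contribute
\begin{align*}
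s\bigl[\varphi((1+x)w,w')-\varphi(w,w')\bigr]+\delta(w'-w)
&=\delta\varphi_e+sw\bigl[(1+x)\log(1+x)-x\bigr]\\
&\le\delta\varphi_e+\frac{\delta^2w}{2s}.
\end{align*}
A new cluster starts with $D=0$. When a root retires, its root edge is dropped and the other edges pass to clusters with later roots, so $\Psi$ does not increase. Every edge has two endpoints. Hence the drift of $\Psi_t$ is at most $2\delta\Psi_t+\frac{\delta^2}2J_t$, where
\[
J_t=\sum_\Gamma e^{-b(\Gamma)}\,\frac{w_{e(\Gamma)}(t)}{s_{u(\Gamma)}(t)},
\]
$e(\Gamma)$ is the root edge, and $u(\Gamma)$ is its retired endpoint. Since $\Psi_0=0$, localization and Fatou's lemma give
\[
\E\Psi_t\le\frac{\delta^2}2\int_0^te^{2\delta(t-t')}\,\E J_{t'}\,dt'.
\]
By~\eqref{eq:eta}, it suffices to prove that $\E J_t\le C\eta(t)$.

\emph{Step 2: early times.} If $r(t)<0$, the only cluster has root $o$. Its root edge has mean weight $e^{2\delta t}$, and $s_{o^*}\ge K$. So $\E J_t\le e^{2\delta t}/K\le\eta(t)$ by~\eqref{eq:eta}.

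\emph{Step 3: later times.} Let $r=r(t)\ge0$, $\ell=\ell(t)$ and $r'=r+\ell/2$. Every cluster now hangs from a vertex of $\T$ born by time $r$. The expected number of these vertices is at most their expected total strength at time $r$. This equals $e^{\lambda r}$, by Lemma~\ref{lem:mto} with $V_0=\{o\}$ and $G=1$.

Fix such a vertex $u$. From time $r'$ on, let $W$ be the total weight of those edges at $u$ that were born by time $r'$. Separating the clusters born before and after $r'$, we see that $u$ contributes at most
\begin{equation}\label{eq:contribution}
e^{-r}\,W(t)/s_u(t)+e^{-r'}
\end{equation}
to $J_t$. The drift of $W$ is $2\delta W$. The drift of $s=s_u$ is $\rho s$, and its jumps are at most $1+\delta$. A jump $(\Delta W,\Delta s)$ changes $W/s$ by at most
\[
\frac{\Delta W}s-\frac{W\Delta s}{s(s+1+\delta)}.
\]
So once $s\ge s_0:=2\rho(1+\delta)$, the drift of $W/s$ is at most
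\[
\frac Ws\Bigl(2\delta-\frac{\rho s}{s+1+\delta}\Bigr)\le-\frac12\cdot\frac Ws .
\]
The vertex $u$ rings at rate at least $1$, and each ring adds at least $1$ to $s_u$. Given the history up to time $r$, the probability that $s_u(r')<s_0$ is therefore at most $\P(\mathrm{Poisson}(\ell/2)<s_0)\le Ce^{-\ell/4}$. Since $W\le s_u$ and $t-r'=\ell/2$, the conditional mean of $W(t)/s_u(t)$ is at most $Ce^{-\ell/4}$. Summing~\eqref{eq:contribution} over $u$ gives
\[
\E J_t\le Ce^{\lambda r}e^{-r-\ell/4}=C\eta(t).\qedhere
\]
\end{proof}

\subsection{The Cluster of the Carrier}

We return to the marked law $\hP$. While the carrier is active, let $\Gamma_t$ be its cluster. Let $\sigma$ be the first time at which the carrier is retired or
\[
S(\Gamma_t)>\exp\bigl(\lambda(t-b(\Gamma_t))+\ell(t)/8\bigr).
\]

\begin{lemma}[Error Seen from the Carrier]\label{lem:carrier}
We have $\hP(\sigma<\infty)\le Ce^{-\ell_0/8}$, and $\hE[D(\Gamma_t);\,t<\sigma]\le Ce^{-\ell(t)/8}$ for all $t$.
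\end{lemma}

\begin{proof}
The successive carriers are $o$ and the children born at the descents, which form a Poisson process of rate $1$. The root of $\Gamma_t$ is always one of these vertices.

Consider such a vertex $v$, born at time $b$. It can retire while it is the carrier only if there is no descent for time $\ell(b)$. This has probability $e^{-\ell(b)}$.

Let $S^v$ be the total strength of $v$ and its descendants, so that $S^v(b)=1$. With the unmarked rates, its drift is exactly $\lambda S^v$. Indeed, every ring in this subtree adds $\lambda$, except that a ring of $v$ adds $\lambda-\delta w_e/s_v$, where $e$ joins $v$ to its parent. The rings of the parent make up the missing drift $\delta w_e$. The additional rings under $\hP$ have total rate $\lambda$, and each adds between $0$ and $\lambda$. Hence $e^{-\lambda(t-b)}S^v(t)$ is a submartingale with mean at most $1+\lambda$. By Doob's inequality, it ever exceeds $e^{\ell(b)/8}$ with probability at most $(1+\lambda)e^{-\ell(b)/8}$.

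Summing over the carriers,
\[
\hP(\sigma<\infty)\le C\Bigl(e^{-\ell_0/8}+\int_0^\infty e^{-\ell(b)/8}\,db\Bigr)\le Ce^{-\ell_0/8}.
\]

For the second claim, use Lemma~\ref{lem:mto} with $V_0=\{o\}$. The marks with carrier in $\Gamma$ have total weight $S(\Gamma)$. Therefore
\begin{align*}
\hE[D(\Gamma_t);\,t<\sigma]
&\le e^{-\lambda t}\,\E\sum_\Gamma S(\Gamma)D(\Gamma)\,\ind\bigl\{S(\Gamma)\le e^{\lambda(t-b(\Gamma))+\ell(t)/8}\bigr\}\\
&\le e^{\ell(t)/8}\,\E\sum_\Gamma e^{-\lambda b(\Gamma)}D(\Gamma)
\ \le\ e^{\ell(t)/8-\rho r(t)}\,\E\Psi_t .
\end{align*}
The last step uses $\lambda=1+\rho$ and $b(\Gamma)>r(t)$. Now apply Lemma~\ref{lem:error}.
\end{proof}

\subsection{Change of Measure}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
Define a law $\Q$ by making one change to the marked process. Until the carrier first retires, each $u\in\Gamma_t$ has ordinary rings at rate $s_u'+\delta\ind\{u\in e_t\}$, with the shadow strength in place of the true one. On bounded time intervals the total rate is at most linear in the number of past rings, so there is no explosion.

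Consider the cluster $\Gamma_t$ together with its birth times, its shadow weights and the mark, killed when the carrier retires. Under $\Q$ this is an autonomous process:
\begin{itemize}
\item its ring rates and the changes of its shadow weights depend only on its own state;
\item it gains only newborn children of its own vertices;
\item when its root retires, it is replaced by the subcluster that contains the carrier.
\end{itemize}
Its initial state is the same for all $K$-planted networks. Put $\psi_t'=\psi(k_{v_t},s'_{v_t},w'_{e_t})$. It follows that
\[
\Theta(t)=\E_\Q\bigl[\psi_t';\ \text{the carrier has not retired by time }t\bigr]
\]
depends only on $t$, $\ell_0$, $\delta$ and $\psi$.

Before time $\sigma$, the integrand in~\eqref{eq:entropy} for $\hP$ and $\Q$ is, by subadditivity, at most
\[
\sum_{u\in\Gamma_t}\varphi(s_u,s_u')\le2D(\Gamma_t).
\]
By Lemma~\ref{lem:carrier}, the relative entropy up to time $t\wedge\sigma$ is at most
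\[
C\int_0^\infty e^{-\ell(t')/8}\,dt'\le Ce^{-\ell_0/8},
\]
whatever the value of $t$. By Pinsker's inequality, $\hP$ and $\Q$ are within $Ce^{-\ell_0/16}$ in total variation on the history up to $t\wedge\sigma$. In particular $\Q(\sigma\le t)\le Ce^{-\ell_0/16}$, and so
\[
\bigl|\hE[\psi_t';\,t<\sigma]-\Theta(t)\bigr|\le Ce^{-\ell_0/16}.
\]

Finally, on $\{t<\sigma\}$ both $(\sqrt{s_{v_t}}-\sqrt{s'_{v_t}})^2$ and $(\sqrt{w_{e_t}}-\sqrt{w'_{e_t}})^2$ are at most $D(\Gamma_t)$. The Lipschitz property of $\psi$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:carrier} give
\[
\bigl|\Phi_t(\xi)-\hE[\psi'_t;\,t<\sigma]\bigr|\le C\,\hP(\sigma<\infty)+C\,\hE[D(\Gamma_t);\,t<\sigma]^{1/2}\le Ce^{-\ell_0/16}.
\]
Thus $|\Phi_t(\xi)-\Theta(t)|\le Ce^{-\ell_0/16}$. Take $\ell_0$ large.
\end{proof}

\section{Analysis of the Mean Operator}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lem:B}]
Let $N_a(t)=e^{tB}1(a)$ and $U(t)=\int N_a(t)\,\mu(da)$. Then $N_a'=aN_a+U$, so
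\begin{equation}\label{eq:duhamel}
N_a(t)=e^{at}+\int_0^te^{au}U(t-u)\,du .
\end{equation}

\emph{Step 1: the growth rate of $U$.} The operator $B$ is bounded and self-adjoint on $L^2(\mu)$. By the spectral theorem, $U$ is the moment generating function of a compactly supported probability measure. So $U'/U$ increases to a finite limit, which is the abscissa of convergence of $\int_0^\infty e^{-yt}U(t)\,dt$.

Integrating~\eqref{eq:duhamel} against $\mu$ gives a renewal equation for $U$. It shows that this Laplace transform is infinite for $y<h$ and equals $\sum_{k\ge1}H(y)^k$ for $y>h$. Hence $U'/U\uparrow z$.

\emph{Step 2: the growth rate of $N_a$.} We show that $N_a'/N_a=a+U/N_a$ tends to $z$ uniformly in $a$. For fixed $T$, Step 1 and~\eqref{eq:duhamel} give
\[
\frac{N_a(t)}{U(t)}\ge\int_0^Te^{-(z-a)u}\,du-o(1),
\]
uniformly in $a$. The reciprocal of the integral is at most $z-a+1/T$. So the upper limit of $\sup_aN_a'/N_a$ is at most $z$.

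For the lower bound, fix $\eps>0$. If $a\ge z-\eps$, then $N_a'/N_a\ge z-\eps$ trivially. By Step 1, $U(t-u)\le C_\eps U(t)e^{-(z-\eps/2)u}$ for $0\le u\le t$. So dominated convergence in~\eqref{eq:duhamel} gives $N_a/U\to1/(z-a)$, uniformly in $a\le z-\eps$.

\emph{Step 3: the limit measure.} Define probability measures $x_{a,t}(f)=e^{tB}f(a)/N_a(t)$. Let $x$ be a weak limit of $x_{a_n,t_n}$ along any sequence with $t_n\to\infty$. By compactness, it suffices to show that $x=\nu$.

Duhamel's formula, expanded in the other order, reads
\[
e^{tB}f(a)=e^{at}f(a)+\int_0^tN_a(t-u)\int e^{uy}f(y)\,\mu(dy)\,du .
\]
By Step 2, $N_a(t-u)/N_a(t)\to e^{-zu}$ uniformly in $a$. Fatou's lemma then gives the lower bound
\[
x(dy)\ge\frac{\mu(dy)}{z-y}.
\]
Also $x_{a,t}(B1)=N_a'(t)/N_a(t)\to z$. Thus $x(B1)=z$, which says that $x$ has mean $z-1$.

The measure $\mu(dy)/(z-y)$ has mass $H(z)$ and first moment $zH(z)-1$. The remainder of $x$ therefore has mass $1-H(z)$ and first moment $z(1-H(z))$. If $H(z)=1$, the remainder vanishes. Otherwise $z=h$, and the remainder is a measure on $[0,h]$ with mean $h$, so it is concentrated at $h$. In both cases $x=\nu$, and $\nu(B1)=z$.
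\end{proof}

\end{document}
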